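\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\jac}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{FJRW-Rings and Mirror Symmetry via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau-Ginzburg mirror symmetry predicts that the FJRW-ring of an invertible singularity $W$, taken with its maximal diagonal symmetry group, is the Milnor ring of the transpose $W^T$. Krawitz, Priddis, Acosta, Bergin and Rathnakumara checked this for Arnol'd's unimodal and bimodal singularities, one at a time. We give a short proof that handles them all together, in any number of variables. It compares the traces of monomials in the two rings and rests on one inequality for integer vectors.
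\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper gives a short proof of the theorem of \cite{KPABR}: if $W$ is an invertible singularity on Arnol'd's unimodal and bimodal list, then its FJRW-ring with maximal symmetry group is isomorphic to the Milnor ring of $W^T$.

The simple singularities were treated in \cite{FJR}. The theorem was extended to two-variable chains by Fan and Shen \cite{FS}, to two-variable loops by Acosta \cite{Ac}, and to invertible polynomials with weights less than $\frac12$ by Krawitz \cite{Kra}, whose work is the closest to ours. He, Polishchuk, Shen and Vaintrob \cite{HPSV} proved it for all invertible polynomials in the matrix factorization version of the A-model. These proofs use explicit bases and verify the Jacobian relations of $W^T$ inside the A-model, type by type. Products that pass through a sector with a non-zero fixed locus need additional arguments.

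We verify no relations in the A-model and use no basis of a Milnor ring. The relations of a Frobenius algebra are determined by its trace, and the trace of a monomial in the expected generators is the degree of a single Witten map. One inequality (Lemma \ref{key}) evaluates that degree, evaluates the corresponding residue for $W^T$, and bounds the dimension of the state space. The isomorphism then follows by linear algebra.

Several ingredients are not new. Our generators are those of Krawitz's mirror map \cite{Kra}, which goes back to Kreuzer \cite{Kre}. Their phases and the dimension of the state space are also known from these papers, though we include proofs. Four-point classes are used to get past unknown three-point correlators in \cite{FJR,KPABR,Ac}, and we apply that idea to a whole monomial at once. Integer vectors like those of Lemma \ref{key} appear in the work of He, Li, Shen and Webb \cite{HLSW}. For chains, Gu\'er\'e \cite{Gu} has computed the narrow genus-zero classes in every codimension; we need only codimension zero and do not use his formula. The recovery of an algebra from its trace is Macaulay's duality.

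\subsection{Outline of Paper}
\begin{itemize}
\item Section \ref{intro}: Introduction
  \begin{itemize}
  \item \ref{constr} Review of Construction
  \item \ref{notation} Additional Notation
  \item \ref{ex} An Example
  \item \ref{form} Format of Results
  \end{itemize}
\item Section \ref{comp}: Computations
  \begin{itemize}
  \item \ref{ineq}--\ref{iso} Proof of the Theorem
  \item \ref{list} Unimodal and Bimodal Singularities
  \item \ref{special} Singularities with a Special Index
  \end{itemize}
\end{itemize}

\subsection{Review of Construction}\label{constr}

By an \emph{invertible polynomial} we mean a sum, in disjoint sets of variables, of \emph{chains} and \emph{loops}
\begin{align*}
C(a_1,\dots,a_k)&=x_1^{a_1}x_2+\dots+x_{k-1}^{a_{k-1}}x_k+x_k^{a_k} &&(k\ge1),\\
L(a_1,\dots,a_k)&=x_1^{a_1}x_2+\dots+x_{k-1}^{a_{k-1}}x_k+x_k^{a_k}x_1 &&(k\ge2),
\end{align*}
with all $a_j\ge2$. By \cite{KS}, these are, up to rescaling, the non-degenerate quasi-homogeneous polynomials with as many monomials as variables and no monomial $x_ix_j$ with $i\ne j$.

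Let $W$ be invertible in $N$ variables. Let $B$ be the matrix whose $j$-th row lists the exponents of the monomial containing $x_j^{a_j}$. The transpose $W^T\in\C[y_1,\dots,y_N]$ is the invertible polynomial with matrix $B^T$ \cite{BH}. With $\one=(1,\dots,1)$, the weights of $W$ and of $W^T$, and their common central charge, are
\[
q=B^{-1}\one,\qquad p=(B^T)^{-1}\one,\qquad \hat c=\sum_j(1-2q_j)=\sum_j(1-2p_j).
\]

We recall the standard facts about Milnor rings \cite{AGV}, stated for $W^T$. The quotient $\Q_{W^T}=\C[y]/\jac$ by the Jacobian ideal has dimension $\mu=\prod_j(1-p_j)/p_j$. Its top weight is $\hat c$, and the part of that weight is the line spanned by the Hessian. The \emph{residue} $\tau$ is the linear form that vanishes in all other weights and sends the Hessian to $\mu$. The residue pairing $\tau(fg)$ is non-degenerate.

The maximal group of diagonal symmetries of $W$ is
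\[
G=\{\exp(2\pi\sqrt{-1}\,v): Bv\in\Z^N\}.
\]
Hence a monomial $x^s$ is $G$-invariant exactly when $s\in B^T\Z^N$. Each $h\in G$ has a phase vector $\Theta^h\in[0,1)^N$, and $J$ is the element with phase vector $q$. Let $N_h=\dim\Fix h$, and let $\omega_h$ be the coordinate volume form on $\Fix h$. The state space is the sum of \emph{sectors}
\[
\HH_{W,G}=\bigoplus_{h\in G}\HH_h,\qquad
\HH_h=\bigl(\Q_{W|_{\Fix h}}\,\omega_h\bigr)^G,\qquad
\deg_W\HH_h=N_h+2\sum_j(\Theta^h_j-q_j).
\]
The residue pairings between $\HH_h$ and $\HH_{h^{-1}}$ add up to a non-degenerate pairing $\eta$. If $N_h=0$, then $h$ is called \emph{narrow}, and $e_h$ denotes $1\in\HH_h=\C$. The \emph{trace} is $\eps(\alpha)=\eta(\alpha,e_J)$.

For $n\ge3$ and $\alpha_k\in\HH_{h_k}$, Fan, Jarvis and Ruan define a class $\Lambda(\alpha_1,\dots,\alpha_n)\in H^*(\overline{\mathscr M}_{0,n})$. The rule $\eta(\alpha\beta,\gamma)=\Lambda(\alpha,\beta,\gamma)$ makes $\HH_{W,G}$ a graded Frobenius algebra, commutative and with unit $e_J$. This is the \emph{FJRW-ring}. The line bundle degrees of the class are the entries of
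\[
l=(n-2)q-\sum_{k=1}^n\Theta^{h_k}.
\]
We use four general properties of these classes \cite[Theorems 4.1.8 and 4.2.2, Proposition 2.2.8]{FJR}.

\begin{ax}\label{dim}
Dimension: $\Lambda(\alpha_1,\dots,\alpha_n)$ has complex codimension $\frac12\sum_k\deg_W\alpha_k-\hat c$.
\end{ax}

\begin{ax}\label{int}
Integer degrees: $\Lambda(\alpha_1,\dots,\alpha_n)=0$ unless $l\in\Z^N$.
\end{ax}

\begin{ax}\label{compo}
Composition: The component of $\Lambda(\alpha_1,\dots,\alpha_n)$ in $H^0(\overline{\mathscr M}_{0,n})=\C$ is $\eps(\alpha_1\cdots\alpha_n)$.
\end{ax}

\begin{ax}\label{index}
Index zero: Suppose that all $h_k$ are narrow, $l\in\Z^N$, and $\sum_j(l_j+1)=0$. Then $\Lambda(e_{h_1},\dots,e_{h_n})$ is the degree of the Witten map
\[
\bigl(\overline{\partial_1W},\dots,\overline{\partial_NW}\bigr):
\bigoplus_jH^0(\mathbb P^1,\mathcal O(l_j))\longrightarrow\bigoplus_jH^1(\mathbb P^1,\mathcal O(l_j)).
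\]
The degree is $1$ when both spaces are zero.
\end{ax}

\begin{remark}
Axiom \ref{compo} is the gluing law of a cohomological field theory, applied at a curve whose components each have three special points. Axiom \ref{index} is the genus-zero case of Axiom 5 in \cite{KPABR}. It comes from \cite[Theorem 4.1.8(5)]{FJR}, which identifies a class with narrow insertions with the Euler class of the Witten map. In codimension zero, that Euler class is read off at a smooth curve, where it is the degree.
\end{remark}

\begin{conj}
For an invertible polynomial $W$, there is an isomorphism of Frobenius algebras $\Q_{W^T}\cong\HH_{W,G}$ under which $\deg_W$ is twice the weight.
\end{conj}

\subsection{Additional Notation}\label{notation}

Write $j^+$ and $j^-$ for the successor and predecessor of $j$ in its chain or loop. A factor or summand whose index does not exist is omitted. Thus
\[
W=\sum_jx_j^{a_j}x_{j^+},\qquad W^T=\sum_jy_{j^-}y_j^{a_j},\qquad (Bu)_j=a_ju_j+u_{j^+}.
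\]
Call an index $i$ \emph{special} if $a_i=2$ and $i$ either ends a chain or lies in a loop of length two. Let $\delta_i$ be the $i$-th standard basis vector, and put
\[
v^{(i)}=B^{-1}(\one+\delta_i)=q+B^{-1}\delta_i,\qquad g_i=\exp(2\pi\sqrt{-1}\,v^{(i)})\in G.
\]

\begin{lem}\label{phases}
If $i$ is not special, then $v^{(i)}\in(0,1)^N$.
\end{lem}

\begin{proof}
The vector $v=v^{(i)}$ satisfies $v_j=(1+\delta_{ij}-v_{j^+})/a_j$. The right side is a contraction of $\mathbb R^N$ that preserves $[0,1]^N$, so $v\in[0,1]^N$. If $v_j=0$, then $v_{j^+}=1$. If $v_j=1$, then $j=i$, $a_i=2$, and $v_{i^+}$ is absent or zero. In the latter case $v_{i^{++}}=1$, so $i^{++}=i$. Either way $i$ is special.
\end{proof}

For $i$ not special, $g_i$ is therefore narrow with phase vector $v^{(i)}$. We set $\theta_i=e_{g_i}$. Its degree is $\deg_W\theta_i=2\,\one\cdot B^{-1}\delta_i=2p_i$.

For $r\in\Z_{\ge0}^N$, write $y^r=\prod y_i^{r_i}$ and $\theta^r=\prod\theta_i^{r_i}$, and define
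\begin{equation}\label{lr}
l(r)=-B^{-1}(r+2\cdot\one),\qquad\text{so that}\qquad \sum_j\bigl(l_j(r)+1\bigr)=\hat c-p\cdot r.
\end{equation}
Call $r$ \emph{balanced} if $l(r)\in\Z^N$ and $p\cdot r=\hat c$. Finally, put
\[
c(r)=\begin{cases}\prod_{j:\,l_j(r)=0}(-a_j)&\text{if $r$ is balanced,}\\ 0&\text{otherwise.}\end{cases}
\]

\subsection{An Example}\label{ex}

Take $W=Z_{12}=x_1^3x_2+x_2^4x_1$, which is its own transpose. Here $q=p=(\frac3{11},\frac2{11})$ and $\hat c=\frac{12}{11}$, and the generators are $\theta_1=e_{J^6}$ and $\theta_2=e_{J^8}$. Three monomials have weight $\hat c$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}\hline
$y^r$&$y_1^2y_2^3$&$y_2^6$&$y_1^4$\\\hline
$l(r)$&$(-1,-1)$&$(0,-2)$&$(-2,0)$\\\hline
Witten map&$0\to0$&$x_1\mapsto\bar x_1^3$&$x_2\mapsto\bar x_2^4$\\\hline
$\eps(\theta^r)$&$1$&$-3$&$-4$\\\hline
\end{tabular}
\end{center}
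In the Milnor ring, $y_2^6=-3y_1^2y_2^3$ and $y_1^4=-4y_1^2y_2^3$, so the two traces are proportional. Consequently every relation between $\theta_1$ and $\theta_2$ holds in $\Q_{W^T}$. Both rings have dimension $12$, so they are isomorphic. The two-dimensional untwisted sector enters only through this dimension count.

\subsection{Format of Results}\label{form}

\begin{thm}
Let $W$ be an invertible polynomial with no special index. Then $y_i\mapsto\theta_i$ induces an algebra isomorphism $\Q_{W^T}\cong\HH_{W,G}$, and the Conjecture holds for $W$. In particular, it holds for the invertible unimodal and bimodal singularities on Arnol'd's list.
\end{thm}

After proving the inequality, we treat the state space, then the traces, and then the isomorphism. Section \ref{list} shows that the Theorem contains every isomorphism proved unconditionally in \cite{KPABR}.

Four more isomorphisms, for transposes with a variable of weight $\frac12$, are obtained in \cite{KPABR} on the assumption that a certain correlator is non-zero. Section \ref{special} recovers them under the same assumption, which we do not remove. It also settles the loops with a special index, so that all invertible polynomials with weights less than $\frac12$ are covered.

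\section{Computations}\label{comp}

Throughout, $W$ is an invertible polynomial.

\subsection{An Inequality}\label{ineq}

\begin{lem}\label{key}
Let $u\in\Z^N$ satisfy $a_ju_j+u_{j^+}\le-2$ for all $j$. Then $\sum_j(u_j+1)\le0$. If equality holds, there are disjoint pairs $(j,j^+)$ on each of which $(u_j,u_{j^+})=(0,-2)$, and all other entries of $u$ equal $-1$.
\end{lem}

\begin{proof}
If $u_j\ge0$, then $j^+$ exists and $u_{j^+}\le-2-a_ju_j<0$. So the pairs $(j,j^+)$ with $u_j\ge0$ are disjoint. Each contributes $u_j+u_{j^+}+2\le(1-a_j)u_j\le0$ to the sum, and each remaining index $k$ contributes $u_k+1\le0$. Equality forces every contribution to vanish.
\end{proof}

By \eqref{lr}, the equality case applies to $u=l(r)$ whenever $r$ is balanced.

\subsection{The State Space}

\begin{prop}\label{count}
We have $\dim\HH_{W,G}\le\mu=\dim\Q_{W^T}$.
\end{prop}

\begin{proof}
By their definitions, both dimensions are multiplicative for sums in disjoint variables. So let $W$ be a single chain or loop. The set $I$ of variables fixed by $h\in G$ is closed under $j\mapsto j^+$. It is therefore a final segment of a chain, and all or none of a loop.

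The sector $\HH_h$ is spanned by the forms $\bigwedge_{j\in I}x_j^{s_j-1}dx_j$, where $s=B^Tm$ with $m\in\Z^N$, and $s_j=a_jm_j+m_{j^-}$ is positive on $I$ and zero elsewhere. In particular $m$ vanishes outside $I$. If $dx_j$ is given weight $q_j$, such a form has weight $s\cdot q=\sum m_j$. Lemma \ref{key}, applied to $u=-2m$ on $I$ with the direction reversed, shows that this weight is at least $N_h/2$. But $\eta$ is non-degenerate and pairs only forms whose weights add up to $N_h$. So the forms of larger weight are zero, and we are in the equality case. No entry of $-2m$ is $-1$, so $I$ splits into pairs with $(m_{j^-},m_j)=(1,0)$.

Hence $\HH_h=0$ when $N_h$ is odd. When $N_h$ is even, $\dim\HH_h\le1$, except in the untwisted sector of a loop, where $\dim\HH_h\le2$. It remains to add these bounds. Put $d_k=a_1\cdots a_k$, with $d_0=1$ and $d_{-1}=0$, and recall that $a_jp_j=1-p_{j^-}$.

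For a loop, $|G|=\det B=d_N-(-1)^N$. The total is $(|G|-1)+(1+(-1)^N)=d_N$, and the product $\mu=\prod(1-p_j)/p_j$ telescopes to $d_N$.

For a chain, a symmetry is determined by its first entry, and exactly $d_k$ symmetries fix $x_{k+1},\dots,x_N$. The total is
\[
\sum_{N-k\text{ even}}(d_k-d_{k-1})=d_N-d_{N-1}+\dots\pm d_0.
\]
Now $\mu$ telescopes to $d_N(1-p_N)$. This is the same alternating sum, since $d_k(1-p_k)=d_k-d_{k-1}(1-p_{k-1})$, where $p_0=0$.
\end{proof}

\subsection{The Two Traces}

\begin{prop}\label{A}
If $r_i=0$ for every special index $i$, then $\eps(\theta^r)=c(r)$.
\end{prop}

\begin{proof}
Consider the class with $r_i$ insertions $\theta_i$ for each $i$, and three insertions $e_J$ to ensure $n\ge3$. By Axiom \ref{compo}, its component in $H^0$ is $\eps(\theta^r)$. Its codimension is $p\cdot r-\hat c$, and by Lemma \ref{phases} its line bundle degrees are
\[
(n-2)q-(nq+B^{-1}r)=l(r).
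\]
So $\eps(\theta^r)=0$ unless $r$ is balanced, by Axioms \ref{dim} and \ref{int}.

Let $r$ be balanced, and let $S=\{j:l_j(r)=0\}$. By Lemma \ref{key}, the source of the Witten map has one coordinate $x_j$ for each $j\in S$, and the target has one coordinate for each $j^+$ with $j\in S$. The derivative $\partial_{j^+}W$ is $x_j^{a_j}$ plus a multiple of $x_{j^+}$, and $x_{j^+}=0$ on the source. The Witten map is thus $(x_j)_{j\in S}\mapsto(\bar x_j^{a_j})_{j\in S}$. Its degree is $\prod_{j\in S}(-a_j)$, and Axiom \ref{index} applies.
\end{proof}

\begin{prop}\label{B}
There is a constant $\kappa\ne0$ such that $\tau(y^r)=\kappa\,c(r)$ for all $r$.
\end{prop}

\begin{proof}
If $\tau(y^r)\ne0$, then $p\cdot r=\hat c$, and $y^r$ is a non-zero multiple of the Hessian in $\Q_{W^T}$. A diagonal symmetry $g$ of $W^T$ multiplies the Hessian by $(\det g)^{-2}$. Hence $y^{r+2\cdot\one}$ is invariant, which means that $r+2\cdot\one\in B\Z^N$. So $r$ is balanced.

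Let $r$ be balanced, with $S$ as above, and put $\sigma=B\one-2\cdot\one$. Lemma \ref{key} gives $r=\sigma+\sum_{j\in S}B(\delta_{j^+}-\delta_j)$, that is,
\[
y^r=y^\sigma\prod_{j\in S}\frac{y_{j^+}^{a_{j^+}}}{y_{j^-}\,y_j^{a_j-1}}.
\]
The indices $j$ and $j^-$, for $j\in S$, are all distinct, since $S$ contains no two neighbours. Each such index $k$ has a successor, so $\sigma_k=a_k-1\ge1$. The product of the denominators therefore divides $y^\sigma$. The relation $\partial_jW^T=0$ says that the $j$-th numerator equals $-a_j$ times the $j$-th denominator. Thus $y^r=c(r)\,y^\sigma$ in $\Q_{W^T}$. The formula holds with $\kappa=\tau(y^\sigma)$, and $\kappa\ne0$ because $\tau\ne0$.
\end{proof}

\subsection{The Isomorphism}\label{iso}

\begin{proof}[Proof of the Theorem]
Define $\varphi:\C[y]\to\HH_{W,G}$ by $y_i\mapsto\theta_i$. Propositions \ref{A} and \ref{B} give
\begin{equation}\label{traces}
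\tau=\kappa\cdot(\eps\circ\varphi).
\end{equation}
If $\varphi(f)=0$, then $\tau(fg)=0$ for every $g$, and so $f\in\jac$. Together with Proposition \ref{count}, this gives
\[
\mu=\dim\C[y]/\jac\le\dim\C[y]/\ker\varphi\le\dim\HH_{W,G}\le\mu.
\]
Hence $\ker\varphi=\jac$ and $\varphi$ is onto. It respects the gradings, because $\deg_W\theta_i=2p_i$. To match the pairings exactly, replace $\theta_i$ by $\exp(tp_i)\,\theta_i$, where $\exp(t\hat c)=\kappa$. This is possible since $\hat c$ is the weight of $y^\sigma\ne1$ and so is positive. The assertion about Arnol'd's list follows from the table below.
\end{proof}

\subsection{Unimodal and Bimodal Singularities}\label{list}

The table writes the invertible normal forms from \cite{AGV,KPABR} as sums of chains and loops.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l||c|l||c|l|}\hline
\multicolumn{2}{|c||}{Exceptional unimodal}&\multicolumn{2}{c||}{Exceptional bimodal}&\multicolumn{2}{c|}{Other families and transposes}\\\hline
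$E_{12}$&$C(3)+C(7)$&$E_{18}$&$C(3)+C(10)$&$P_8$&$C(3)+C(3)+C(3)$\\
$E_{13}$&$C(5,3)$&$E_{19}$&$C(7,3)$&$X_9$&$C(4)+C(4)$\\
$E_{14}$&$C(3)+C(8)$&$E_{20}$&$C(3)+C(11)$&$J_{10}$&$C(3)+C(6)$\\
$Z_{11}$&$C(3,5)$&$Z_{17}$&$C(3,8)$&$J_{3,0}$&$C(3)+C(9)$\\
$Z_{12}$&$L(3,4)$&$Z_{18}$&$L(3,6)$&$Z_{1,0}$&$C(3,7)$\\
$Z_{13}$&$C(3,6)$&$Z_{19}$&$C(3,9)$&$W_{1,0}$&$C(4)+C(6)$\\
$W_{12}$&$C(4)+C(5)$&$W_{17}$&$C(5,4)$&$Q_{2,0}$&$C(2,4,3)$\\
$W_{13}$&$C(4,4)$&$W_{18}$&$C(4)+C(7)$&$S_{1,0}$&$C(2,2,5)$\\
$Q_{10}$&$C(2,4)+C(3)$&$Q_{16}$&$C(2,7)+C(3)$&$Z_{17}^T$&$C(8,3)$\\
$Q_{11}$&$C(2,3,3)$&$Q_{17}$&$C(2,5,3)$&$Z_{19}^T$&$C(9,3)$\\
$Q_{12}$&$C(2,5)+C(3)$&$Q_{18}$&$C(2,8)+C(3)$&$W_{17}^T$&$C(4,5)$\\
$S_{11}$&$C(2,2,4)$&$S_{16}$&$L(2,2,4)$&&\\
$S_{12}$&$L(2,2,3)$&$S_{17}$&$C(2,2,6)$&&\\
$U_{12}$&$C(3)+C(3)+C(4)$&$U_{16}$&$C(2,3)+C(5)$&&\\\hline
\end{tabular}
\end{center}

No chain here ends in $2$, and no loop of length two contains a $2$. The Theorem therefore applies to every entry. The polynomials $J_{3,0}$ and $W_{1,0}$ with non-zero modulus, also discussed in \cite{KPABR}, are not invertible and lie outside the Conjecture.

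\subsection{Singularities with a Special Index}\label{special}

Let $W=C(a_1,\dots,a_{N-1},2)$ with $N\ge2$. The last two entries of $v^{(N)}$ are $0$ and $1$, and the others lie in $(0,1)$. The sector of $g_N$ thus has degree $2p_N$, and it contains
\[
\xi=x_{N-1}^{a_{N-1}-1}\,dx_{N-1}\wedge dx_N.
\]

\begin{prop}\label{half}
If $\xi^2\ne0$, then the Conjecture holds for $W=C(a_1,\dots,a_{N-1},2)$.
\end{prop}

\begin{proof}
Let $\theta_N$ be a non-zero multiple of $\xi$. Axiom \ref{int} gives $\HH_g\HH_h\subset\HH_{ghJ^{-1}}$, so $\theta^r$ lies in the sector with phases $q+B^{-1}r$ modulo $\Z^N$. The exponents of $\theta_N^2$ and of $\beta=\theta_{N-2}\theta_{N-1}^{a_{N-1}-1}$ differ by $B(\delta_N-\delta_{N-1})$. These two elements therefore share a sector, which has dimension at most one by the proof of Proposition \ref{count}. Moreover $\beta\ne0$, since $\beta$ divides $\theta^\sigma$, and $\eps(\theta^\sigma)=1$ by Proposition \ref{A} (here $\sigma_N=0$). So we can scale $\theta_N$ to have $\theta_N^2=-a_{N-1}\beta$, which is the relation $\partial_{N-1}W^T=0$.

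This relation now holds in both rings, so it suffices to check \eqref{traces} on monomials with $r_N\le1$. For $r_N=0$, use Propositions \ref{A} and \ref{B}. For $r_N=1$ we have $l_N(r)=-\frac32$. Then $r$ is not balanced and the sector of $\theta^r$ is not $J^{-1}$, so both traces vanish. The argument of Section \ref{iso} finishes the proof.
\end{proof}

The four conditional cases of \cite{KPABR} are
\[
Q_{17}^T=C(3,5,2),\qquad S_{17}^T=C(6,2,2),\qquad Q_{2,0}^T=C(3,4,2),\qquad S_{1,0}^T=C(5,2,2).
\]
In the notation used there, $\xi$ is $y^4e_{10}$, $ze_4$, $y^3e_8$ and $ye_8$ respectively, up to sign. The assumption in each case is that a correlator $\Lambda(\xi,\xi,e_h)$ is non-zero. It gives $\xi^2\ne0$, so Proposition \ref{half} applies.

The remaining loops do not occur in the table, and we include them only for completeness.

\begin{prop}\label{loop}
The Conjecture holds for $W=L(2,a)$.
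\end{prop}

\begin{proof}
There are $2a-2$ narrow sectors. The untwisted sector has degree $\hat c$ and is spanned by $x_1\,dx_1\wedge dx_2$ and $x_2^{a-1}dx_1\wedge dx_2$. These are independent, since both partial derivatives of $W$ have larger weight than $x_1$ and $x_2^{a-1}$. So $\dim\HH_{W,G}=2a$.

If $a=2$, both algebras have graded pieces of dimensions $1,2,1$. Such a Frobenius algebra is determined by a non-degenerate symmetric form on $\C^2$, and all these forms are equivalent.

If $a\ge3$, the index $2$ is not special, and Proposition \ref{A} gives $\eps(\theta_2^{2a-2})=-2$. The powers of $\theta_2$ then span a subalgebra of dimension $2a-1$ on which $\eta$ is non-degenerate. Its orthogonal complement is a graded line $\C\zeta$ with $\eta(\zeta,\zeta)\ne0$, and is stable under multiplication by $\theta_2$. Hence $\deg_W\zeta=\hat c$, $\theta_2\zeta=0$, and after scaling $\zeta^2=\frac{2a-1}4\theta_2^{2a-2}$. These are the Jacobian relations of $W^T=z^2y_2-\frac14y_2^{2a-1}$, where $z=y_1+\frac12y_2^{a-1}$. So the graded algebras are isomorphic, and the pairings are matched by rescaling as in Section \ref{iso}.
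\end{proof}

\begin{remark}
The FJRW-ring of a sum in disjoint variables is the tensor product of the FJRW-rings of the summands \cite[Theorems 4.1.8 and 4.2.2]{FJR}, and likewise for Milnor rings. The Theorem and Proposition \ref{loop} therefore give the Conjecture for every invertible polynomial with all weights less than $\frac12$. This is the Frobenius algebra theorem of \cite{Kra,Ac}.
\end{remark}

\end{document}
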